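\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[An elementary proof of regularity on the unit circle]{An elementary proof of regularity for free multiplicative convolution on the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be the free multiplicative convolution of two probability
measures on the unit circle, neither of them concentrated at one point.
Belinschi, Bercovici, and Ho proved that the singular continuous part
of $\mu$ vanishes, and they gave conditions on the atoms of the two
factors under which $\mu$ has a density, or a bounded density. We give
a short proof of their theorem that uses only the definition of freeness
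and the spectral theorem. It requires neither subordination nor any
other complex analysis, and it yields an explicit bound for the density.
\end{abstract}

\maketitle

\section{Introduction}

A free convolution is usually much smoother than the measures being
convolved. Early results of this kind appear in \cite{v-fish,bv}. For
free additive convolution on $\mathbb{R}$, the atoms were found in
\cite{bv}, the singular continuous part was shown to vanish in
\cite{be08}, and the boundedness of the density was studied in
\cite{be14}. For free multiplicative convolution, the atoms were found
in \cite{be03}, and regularity on the half-line and on the line is
treated in \cite{ji,ahk}. The case of the unit circle $\mathbb{T}$ was
settled by Belinschi, Bercovici, and Ho \cite{bbh}, whose result is
Theorem \ref{thm:main} below. Their proof, the only one known to us,
starts from analytic subordination \cite{biane,bb07}. It then uses the
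continuous extension of the subordination functions to the closed disk
\cite{dw}, Lindel\"of's theorem, Julia--Carath\'eodory derivatives, and
the description of the atoms in \cite{be03}.

The proof given here needs none of these results. Let $u_{1},u_{2}$ be
free unitaries, and let $p$ be the spectral projection of $u_{1}u_{2}$
for a short arc. If the trace of $p$ is much larger than the length of
the arc, a commutator identity shows that $p$, viewed as a vector in
$L^{2}$, is an approximate eigenvector of both $u_{1}$ and $u_{2}$.
Freeness allows such a vector only if the masses that the two
distributions place near the approximate eigenvalues add up to nearly
$1$ or more. These two observations combine into a single inequality,
(\ref{eq:key}), from which all parts of the theorem follow.

The tools have a history. Commutators with the projection onto the
reduced words with a prescribed first letter are familiar from the
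Fredholm module of the free group \cite[Section IV.5]{connes}, which
Linnell \cite{linnell} used to study kernels. In free probability, such
operators are dual systems in the sense of Voiculescu's liberation
theory \cite[Section 13]{v-lib}. The closest precedent for our method is
the work of Charlesworth and Shlyakhtenko \cite{cs}, who cut finite rank
commutators down by spectral projections in order to estimate the
distributions of polynomials; see also \cite{msw,bm}. The regularity
hypotheses of those three papers exclude variables with atoms, whereas
$u_{1}$ and $u_{2}$ are arbitrary here. The second observation above is
a form of the known fact that two free projections whose traces add up
to less than $1$ are at a positive angle, and we prove it by splitting
words according to their first letter, as in the work of Powers
\cite{powers}. What we add is the estimate (\ref{eq:eigen}), which holds
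for every free pair, and its use in proving regularity.

Section \ref{sec:words} records two consequences of freeness, and
Section \ref{sec:main} contains the proof of the theorem. In Section
\ref{sec:app}, the same inequality is applied to obtain explicit and
uniform bounds for densities.

\section{Reduced words and free multiplicative convolution}\label{sec:words}

We first recall the definition of the convolution \cite{v-mult,vdn}.
Given Borel probability measures $\mu_{1},\mu_{2}$ on $\mathbb{T}$,
there is a von Neumann algebra $\mathcal{M}$, with a faithful normal
tracial state $\tau$, generated by two unitaries $u_{1},u_{2}$ such that
$u_{j}$ has distribution $\mu_{j}$ and the algebras
$\mathcal{A}_{j}=W^{*}(u_{j})$ are free. Freeness means that $\tau$
vanishes on every \emph{reduced word}, that is, on every product
\[
a_{1}a_{2}\cdots a_{n},\qquad n\ge1,\quad a_{k}\in\mathcal{A}_{j_{k}},
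\quad\tau(a_{k})=0,\quad j_{k}\ne j_{k+1}.
\]
The convolution $\mu=\mu_{1}\boxtimes\mu_{2}$ is the distribution of
\[
u=u_{1}u_{2}.
\]
Thus $\mu(B)=\tau(\chi_{B}(u))$ for each Borel set $B\subset\mathbb{T}$.

Let $\mathcal{H}$ be the completion of $\mathcal{M}$ for the inner
product $\langle x,y\rangle=\tau(y^{*}x)$. We write $\|\cdot\|_{2}$ for
its norm and $\|\cdot\|$ for the operator norm. Left and right
multiplication by $a\in\mathcal{M}$ extend to operators of norm $\|a\|$
on $\mathcal{H}$, whose adjoints are the corresponding multiplications
by $a^{*}$. We identify $a$ with its left multiplication operator.

Denote by $\mathcal{H}_{j}$ the closed span of the reduced words whose
first letter is in $\mathcal{A}_{j}$. The reduced words and $1$ span a
dense subspace of $\mathcal{H}$. If $x$ and $y$ are reduced words whose
first letters come from different algebras, then $y^{*}x$ is a reduced
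word, so $x\perp y$. Hence
\begin{equation}
\mathcal{H}=\mathbb{C}1\oplus\mathcal{H}_{1}\oplus\mathcal{H}_{2}.\label{eq:sum}
\end{equation}
Let $P_{j}$ be the orthogonal projection onto $\mathcal{H}_{j}$, and let
$Q_{j}$ be the complementary projection.

\begin{lem}\label{lem:words}
With this notation, the following assertions hold.
\begin{enumerate}
\item $\|Q_{j}e\|^{2}=\tau(e)$ for every projection
$e\in\mathcal{A}_{j}$, $j=1,2$.
\item If $x\in\mathcal{M}$ and $\tau(x)=0$, then
$(P_{1}x)u-P_{1}(xu)=\tau(xu_{1})u_{2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Left multiplication by $e-\tau(e)$ maps
$Q_{j}\mathcal{H}=\mathbb{C}1\oplus\mathcal{H}_{3-j}$ into
$\mathcal{H}_{j}$. Therefore $(Q_{j}e)(Q_{j}e)^{*}=Q_{j}eQ_{j}=\tau(e)Q_{j}$,
which gives (1).

Every reduced word in $\mathcal{H}_{j}$ has the form $yb$, where $y$ is
a reduced word that begins and ends with a letter from
$\mathcal{A}_{j}$, and $b\in\mathcal{A}_{3-j}$ (possibly $b=1$). For
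$a\in\mathcal{A}_{3-j}$ we have
\[
yba=\tau(ba)y+y(ba-\tau(ba))\in\mathcal{H}_{j}.
\]
Since $\mathcal{A}_{3-j}$ is selfadjoint, it follows that $P_{j}$
commutes with right multiplication by $\mathcal{A}_{3-j}$. If
$\tau(x)=0$, this fact for $j=2$ and (\ref{eq:sum}) give
\[
(P_{1}x)u_{1}=(x-P_{2}x)u_{1}=xu_{1}-P_{2}(xu_{1})=\tau(xu_{1})1+P_{1}(xu_{1}).
\]
Multiplying on the right by $u_{2}$, and using the same fact for $j=1$,
we obtain (2).
\end{proof}

\section{The mass of short arcs and the singular part}\label{sec:main}

For $\alpha\in\mathbb{T}$ and $\varepsilon\ge0$, set
$I(\alpha,\varepsilon)=\{t\in\mathbb{T}:|t-\alpha|\le\varepsilon\}$.
The value $\varepsilon=0$ is allowed in the next lemma, and it accounts
for the atoms.

\begin{lem}\label{lem:key}
Let $\mu_{1},\mu_{2}$ be Borel probability measures on $\mathbb{T}$, let
$\mu=\mu_{1}\boxtimes\mu_{2}$, and suppose that
$m=\mu(I(\alpha,\varepsilon))>0$. There are points
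$\alpha_{1},\alpha_{2}\in\mathbb{T}$ with $\alpha_{1}\alpha_{2}=\alpha$
such that, for every $r>0$,
\begin{equation}
1+m\le\mu_{1}(I(\alpha_{1},r))+\mu_{2}(I(\alpha_{2},r))+\frac{18\varepsilon}{rm}.\label{eq:key}
\end{equation}
\end{lem}

\begin{proof}
Let $p=\chi_{I(\alpha,\varepsilon)}(u)$. Then $\tau(p)=m$, the vector
$\xi=p/\sqrt{m}$ has norm one, and the operator
$(u-\alpha)p=p(u-\alpha)$ has norm at most $\varepsilon$.

We first show that $\xi$ is an approximate eigenvector of $u_{1}$ and
$u_{2}$. Set
\[
\lambda=\tau(u_{1}p)/m,\qquad x=(u_{1}-\lambda)^{*}p.
\]
Then $\tau(x)=0$, and so
$\tau(xu_{1})=\tau(x(u_{1}-\lambda))=\tau(xx^{*})=\|x\|_{2}^{2}$. In
Lemma \ref{lem:words}(2) we may replace $u$ by $u-\alpha$, because
$P_{1}$ is linear. Doing so, and multiplying on the right by $p$, we get
\[
\|x\|_{2}^{2}\,u_{2}p=(P_{1}x)(u-\alpha)p-\big[P_{1}\big(x(u-\alpha)\big)\big]p.
\]
The left side has norm $\|x\|_{2}^{2}\sqrt{m}$ in $\mathcal{H}$. Each
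term on the right has norm at most $\varepsilon\|x\|_{2}$; for the
second one, note that $x=xp$. Thus $\|x\|_{2}\le2\varepsilon/\sqrt{m}$.
As $u_{1}$ is normal, this says that
\begin{equation}
\|(u_{1}-\lambda)\xi\|_{2}=\|(u_{1}-\lambda)^{*}\xi\|_{2}\le\frac{2\varepsilon}{m}.\label{eq:eigen}
\end{equation}
Let $\alpha_{1}$ be a point of $\mathbb{T}$ nearest to $\lambda$, and
let $\alpha_{2}=\alpha/\alpha_{1}$. We have
$|t-\alpha_{1}|\le2|t-\lambda|$ for all $t\in\mathbb{T}$, and
$u_{1}(u_{2}-\alpha_{2})=(u-\alpha)-\alpha_{2}(u_{1}-\alpha_{1})$.
Consequently,
\begin{equation}
\|(u_{1}-\alpha_{1})\xi\|_{2}\le\frac{4\varepsilon}{m},\qquad
\|(u_{2}-\alpha_{2})\xi\|_{2}\le\varepsilon+\frac{4\varepsilon}{m}\le\frac{5\varepsilon}{m}.\label{eq:both}
\end{equation}

Now fix $r>0$ and set $e_{j}=\chi_{I(\alpha_{j},r)}(u_{j})$. The
spectral theorem gives
$\|\xi-e_{j}\xi\|_{2}\le\|(u_{j}-\alpha_{j})\xi\|_{2}/r$. Using the
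inequality $s^{2}\le t^{2}+2|s-t|$ for $s,t\in[0,1]$, and then Lemma
\ref{lem:words}(1), we find that
\[
\|Q_{j}\xi\|_{2}^{2}\le\|Q_{j}e_{j}\xi\|_{2}^{2}+2\|\xi-e_{j}\xi\|_{2}
\le\mu_{j}(I(\alpha_{j},r))+\frac{2}{r}\|(u_{j}-\alpha_{j})\xi\|_{2}.
\]
On the other hand, (\ref{eq:sum}) shows that
\[
\|Q_{1}\xi\|_{2}^{2}+\|Q_{2}\xi\|_{2}^{2}=1+|\langle\xi,1\rangle|^{2}=1+m.
\]
Adding the estimates for $j=1,2$ and inserting (\ref{eq:both}) yields
(\ref{eq:key}).
\end{proof}

The theorem of Belinschi, Bercovici, and Ho \cite{bbh} now follows by
compactness. Densities and the Lebesgue decomposition always refer to
arclength.

\begin{thm}\label{thm:main}
Let $\mu_{1}$ and $\mu_{2}$ be Borel probability measures on
$\mathbb{T}$ that are not point masses, and let
$\mu=\mu_{1}\boxtimes\mu_{2}$.
\begin{enumerate}
\item The measure $\mu$ has no singular continuous part.
\item If $\mu_{1}(\{\alpha_{1}\})+\mu_{2}(\{\alpha_{2}\})\le1$ for all
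$\alpha_{1},\alpha_{2}\in\mathbb{T}$, then $\mu$ is absolutely continuous.
\item If $\mu_{1}(\{\alpha_{1}\})+\mu_{2}(\{\alpha_{2}\})<1$ for all
$\alpha_{1},\alpha_{2}\in\mathbb{T}$, then $\mu$ has a bounded density.
\end{enumerate}
\end{thm}

\begin{proof}
Define
\[
S=\{\alpha_{1}\alpha_{2}:\alpha_{1},\alpha_{2}\in\mathbb{T},\
\mu_{1}(\{\alpha_{1}\})+\mu_{2}(\{\alpha_{2}\})\ge1\}.
\]
Since neither measure is a point mass, there is $c>0$ such that all
their atoms have mass at most $1-c$. The pairs occurring in the
definition of $S$ therefore satisfy $\mu_{j}(\{\alpha_{j}\})\ge c$ for
$j=1,2$, so $S$ is finite.

Let $J$ be a closed arc disjoint from $S$, where $J=\mathbb{T}$ is
allowed if $S$ is empty. There is $r>0$ such that
\begin{equation}
\mu_{1}(I(\alpha_{1},r))+\mu_{2}(I(\alpha_{2},r))\le1-r
\quad\text{whenever }\alpha_{1}\alpha_{2}\in J.\label{eq:gap}
\end{equation}
Otherwise, choose for each $n$ a pair that violates (\ref{eq:gap}) with
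$r=1/n$, and let $(\beta_{1},\beta_{2})$ be a cluster point of this
sequence. Then $\beta_{1}\beta_{2}\in J$, and
$\mu_{1}(I(\beta_{1},\rho))+\mu_{2}(I(\beta_{2},\rho))\ge1$ for every
$\rho>0$. Letting $\rho\downarrow0$ gives $\beta_{1}\beta_{2}\in S$, a
contradiction.

By (\ref{eq:key}) and (\ref{eq:gap}),
\[
\mu(I(\alpha,\varepsilon))\le18\varepsilon/r^{2},\qquad\alpha\in J,\ \varepsilon\ge0.
\]
A subarc of $J$ with length $\ell$ and midpoint $\alpha$ lies in
$I(\alpha,\ell/2)$, so its mass is at most $9\ell/r^{2}$. Hence the
restriction of $\mu$ to $J$ is absolutely continuous, with density at
most $9/r^{2}$. Taking $J=\mathbb{T}$ proves (3). In general,
$\mathbb{T}\setminus S$ is a countable union of such arcs $J$, so the
singular part of $\mu$ is carried by the finite set $S$. This
establishes (1).

Finally, if $\alpha$ is an atom of $\mu$, we apply Lemma \ref{lem:key}
with $\varepsilon=0$ and let $r\downarrow0$. We obtain
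$\alpha_{1},\alpha_{2}$ with $\alpha_{1}\alpha_{2}=\alpha$ and
\begin{equation}
1+\mu(\{\alpha\})\le\mu_{1}(\{\alpha_{1}\})+\mu_{2}(\{\alpha_{2}\}).\label{eq:atom}
\end{equation}
Under the hypothesis of (2), $\mu$ therefore has no atoms, and it is
absolutely continuous by (1).
\end{proof}

\begin{rem}
The proof also shows that the density is locally bounded outside the
finite set $S$, as was found in \cite{bbh}. Moreover, equality holds in
(\ref{eq:atom}), which recovers the formula for the atoms in
\cite{be03}. Indeed, the projections $e_{j}=\chi_{\{\alpha_{j}\}}(u_{j})$
satisfy $e_{1}\wedge e_{2}\le\chi_{\{\alpha\}}(u)$ and
$\tau(e_{1}\wedge e_{2})\ge\tau(e_{1})+\tau(e_{2})-1$. Our argument
does not address finer questions, such as the continuity or analyticity
of the density, for which subordination remains the natural tool.
\end{rem}

\section{An application to uniform bounds}\label{sec:app}

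The proof of Theorem \ref{thm:main}(3) in \cite{bbh} provides no
estimate for the density. Lemma \ref{lem:key} gives one in terms of the
concentration functions of the factors. For a Borel probability measure
$\nu$ on $\mathbb{T}$, write
\[
C_{\nu}(r)=\sup_{\alpha\in\mathbb{T}}\nu(I(\alpha,r)),\qquad r>0.
\]

\begin{thm}
Let $\mu_{1},\mu_{2}$ be Borel probability measures on $\mathbb{T}$.
\begin{enumerate}
\item If $C_{\mu_{1}}(r)+C_{\mu_{2}}(r)<1$ for some $r>0$, then
$\mu_{1}\boxtimes\mu_{2}$ has a density bounded by
\[
\frac{9}{r\,\big(1-C_{\mu_{1}}(r)-C_{\mu_{2}}(r)\big)}.
\]
\item Suppose that $\mu_{1},\mu_{2}$ satisfy the hypothesis of Theorem
\ref{thm:main}(3), and that probability measures $\mu_{j,n}$ converge
weakly to $\mu_{j}$, $j=1,2$. Then, for all large $n$, the measures
$\mu_{1,n}\boxtimes\mu_{2,n}$ have densities with a common bound.
\end{enumerate}
\end{thm}

\begin{proof}
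Set $\delta=1-C_{\mu_{1}}(r)-C_{\mu_{2}}(r)$. By (\ref{eq:key}), the
convolution gives mass at most $18\varepsilon/(r\delta)$ to each set
$I(\alpha,\varepsilon)$, and hence mass at most $9\ell/(r\delta)$ to
each arc of length $\ell$. This is (1).

For (2), apply (\ref{eq:gap}) with $J=\mathbb{T}$ to find $r>0$ such
that $C_{\mu_{1}}(r)+C_{\mu_{2}}(r)\le1-r$. If $\beta_{n}\to\beta$ in
$\mathbb{T}$, then $I(\beta_{n},r/2)$ is eventually contained in the
closed set $I(\beta,r)$. Weak convergence and the compactness of
$\mathbb{T}$ therefore imply
$\limsup_{n}C_{\mu_{j,n}}(r/2)\le C_{\mu_{j}}(r)$. Thus
$C_{\mu_{1,n}}(r/2)+C_{\mu_{2,n}}(r/2)\le1-r/2$ for large $n$, and (1)
gives the bound $36/r^{2}$.
\end{proof}

\end{document}
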